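\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\kk}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\mgl}{\mathsf{gl}}
\newcommand{\msl}{\mathsf{sl}}
\newcommand{\one}{\mathsf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
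\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}

\title{The optimal stable range for the homology of matrix Lie algebras over non-unital algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an associative algebra over a field of characteristic zero. If $A$ has a unit, Loday and Quillen showed that $H_q(\gl_n(A))$ is stable for $n>q$. Without a unit, this group is a nontrivial representation of $\GL_n$. Feigin--Tsygan and Hanlon determined it for large $n$ by invariant theory, a method that needs $n$ to be about $2q$. We prove that $n>q$ suffices for every $A$. In this range the stabilization maps are injective and the character of $H_q(\gl_n(A))$ is given by the stable formula. The bound is optimal for every $q\geq 2$. As an application we obtain the homology of the positive current algebra of $\mathfrak{sl}_n$ in any number of variables, in all degrees below $n$.
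\end{abstract}

\section{Introduction}

Let $\kk$ be a field of characteristic zero and $A$ an associative $\kk$-algebra, with or without a unit. Let $\gl_n(A)$ be the Lie algebra of $n\times n$ matrices over $A$, and put $\gl_\infty(A)=\bigcup_n\gl_n(A)$. For unital $A$, Loday and Quillen \cite{LQ} and Tsygan \cite{Tsygan} expressed $H_\bullet(\gl_\infty(A))$ in terms of the cyclic homology of $A$. Loday and Quillen also proved that $H_q(\gl_n(A))\to H_q(\gl_\infty(A))$ is then an isomorphism for $n>q$.

Algebras without a unit arise as ideals. In that case $\gl_n(A)$ is the additive counterpart of a congruence subgroup, and its homology enters the excision problem in algebraic $K$-theory \cite{SW}. Another example is the maximal ideal of the origin in $\kk[t_1,\dots,t_d]$, which gives the positive part of a current algebra. For $d=1$ its homology follows from the theorem of Garland and Lepowsky \cite{GL}.

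When $A$ has no unit, $\GL_n(\kk)$ generally acts nontrivially on $H_q(\gl_n(A))$, and this space keeps growing with $n$. Feigin and Tsygan \cite{FT} and Hanlon \cite{Hanlon} computed the limit of each isotypical component as $n\to\infty$, in terms of the cyclic homology and the bar homology of $A$. Corti\~nas \cite{Cortinas} treated $H$-unital algebras and pro-algebras, and Dotsenko \cite{Dotsenko} extended the stable computation to derivations of free algebras over an operad. These results rest on invariant theory in the range where the permutation tensors are linearly independent. For the constituents of $\gl_n(\kk)^{\otimes s}$ in $\wedge^q\gl_n(A)$ this range is $n\geq q+s$, and $s$ can be as large as $q$. The general linear ranges obtained for congruence subgroups by means of FI-modules \cite{GanLi} also have slope at least two.

Indeed, new irreducible constituents can appear as late as $n=2q$, for instance when the product of $A$ is zero and $\dim A\geq q$. This leaves the problem of finding the rank from which the stable homology determines the whole of $H_q(\gl_n(A))$. We show that the Loday--Quillen range is sufficient. Let $\gl_{>n}\subset\gl_\infty(\kk)$ be spanned by the matrix units $e_{ij}$ with $i,j>n$.

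\begin{theorem}\label{main}
For every associative $\kk$-algebra $A$, the natural map
\[
H_q(\gl_n(A))\longrightarrow H_q(\gl_\infty(A))^{\gl_{>n}}
\]
is bijective if $n>q$ and surjective if $n=q$.
\end{theorem}

The range is optimal: for $A=t\kk[t]/(t^3)$ the map has a kernel whenever $n=q\geq2$ (Proposition \ref{sharp}).

The description of stable chains by paths and cycles goes back to \cite{FT,Hanlon}. We organize it using modules over the walled Brauer category and the specialization functor of Sam and Snowden \cite{SS}. The complexes that measure the failure of specialization to be exact extend the Littlewood complexes of Sam, Snowden and Weyman \cite{SSW}. The new ingredient is a vanishing theorem for complexes of contractions in which the traces of the individual matrices are left out (Proposition \ref{vanishing}).

In Section \ref{sec:lie} we describe the chain complex of $\gl_n(A)$ by diagrams. Section \ref{sec:rep} collects the representation theory we need, and Section \ref{sec:rank} gives a method for passing from rank $n$ to rank $n-1$. Theorem \ref{main} is proved in Section \ref{sec:proof}. Section \ref{sec:cor} treats the rank $n=q$ and derives the character formula, together with its consequences for current algebras and nilpotent congruence subgroups.

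We write $[q]=\{1,\dots,q\}$ and $x_+=\max(x,0)$.

\section{The Lie algebra $\gl_n(A)$}\label{sec:lie}

Let $V=\kk^n$, so that $\gl_n(A)=V\otimes V^*\otimes A$. The Chevalley--Eilenberg differential on $\wedge^\bullet\gl_n(A)$ is
\begin{equation}\label{CE}
\partial(z_1\wedge\dots\wedge z_q)=\sum_{u<v}(-1)^{u+v+1}[z_u,z_v]\wedge z_1\wedge\dots\wedge\widehat{z_u}\wedge\dots\wedge\widehat{z_v}\wedge\dots\wedge z_q .
\end{equation}
For finite sets $I,J$ put $V^{I,J}=V^{\otimes I}\otimes(V^*)^{\otimes J}$. The contraction of the factors $i\in I$ and $j\in J$ is denoted by $\tr_{ij}$.

A \emph{module} $M$ consists of vector spaces $M(I,J)$, functorial for bijections of $I$ and of $J$, and linear maps
\[
c_{ij}\colon M(I\setminus i,J\setminus j)\to M(I,J)\qquad(i\in I,\ j\in J).
\]
We require that these maps be compatible with bijections, that $c_{ij}c_{i'j'}=c_{i'j'}c_{ij}$ for $i\neq i'$ and $j\neq j'$, and that $M(I,J)=0$ for $|I|+|J|$ large. Modules form an abelian category. In every infinite direct sum of modules below, the bound on $|I|+|J|$ is uniform.

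Let $\Gamma_n(M)$ be the space of families $f(I,J)\in M(I,J)\otimes V^{I,J}$, compatible with bijections, such that
\begin{equation}\label{Gamma}
\tr_{ij}f(I,J)=c_{ij}f(I\setminus i,J\setminus j).
\end{equation}
This is a left exact functor with values in representations of $\GL_n(\kk)$. The inclusions of the standard bases and of their dual bases give inclusions $\Gamma_n(M)\subset\Gamma_{n+1}(M)$. Their union $\Gamma_\infty(M)$ satisfies
\begin{equation}\label{invariants}
\Gamma_\infty(M)^{\gl_{>n}}=\Gamma_n(M).
\end{equation}
To see this, take an invariant tensor, an index $j>n$, and an index $l>j$ that does not occur in the tensor. Applying $e_{lj}$ and $e_{jl}$ shows that $j$ does not occur either.

By a \emph{graph} we mean a bipartite graph with finite vertex classes $X,Y$ and edge set $G\subset X\times Y$. A \emph{matching} is a subset $E\subset X\times Y$ whose pairs have no vertex in common; it need not lie in $G$. We write $X\setminus E$ and $Y\setminus E$ for the sets of uncovered vertices, and $V^{(E)}=V^{X\setminus E,\,Y\setminus E}$.

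A graph $G$ defines a module $M_G$. A basis of $M_G(I,J)$ consists of the triples $(E,\varphi,\psi)$, where $E$ is a matching \emph{disjoint from} $G$ and $\varphi\colon I\to X\setminus E$, $\psi\colon J\to Y\setminus E$ are bijections. The map $c_{ij}$ is the sum over all ways of removing a pair $(x,y)$ from $E$ and setting $\varphi(i)=x$, $\psi(j)=y$.

Let $T_q$ be the module of the graph with $X=Y=[q]$ and no edges. Draw an arrow $u\to v$ for each $(v,u)\in E$. A basis element of $T_q(I,J)$ is then a disjoint union of directed paths and cycles on the vertex set $[q]$. The initial vertices of the paths are labelled by $I$ and the terminal ones by $J$. Paths and cycles with a single vertex are allowed. The map $c_{ij}$ cuts an arrow in all possible ways. Put
\[
\bC_q=(T_q\otimes A^{\otimes q}\otimes\sgn)_{\Sn_q}.
\]
Thus the vertices are decorated by elements of $A$ and have degree one.

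Define $\partial\colon\bC_q\to\bC_{q-1}$ as a sum over the arrows $u\to v$ with $u\neq v$. For each such arrow, move $u$ and $v$ to the first and second positions, with the sign of the permutation, and contract the arrow to one vertex decorated by $a_ua_v$. This operation commutes with cutting and is a derivation for disjoint union. On paths it is the bar differential $b'$, and on cycles it is the differential $b$ of the Connes complex \cite{Loday}. Hence $\bC$ is a complex of modules. Its cycles, boundaries and homology are denoted by $\bZ_q$, $\bB_q$ and $\bH_q$.

\begin{lemma}\label{chains}
There are isomorphisms of complexes $\Gamma_n(\bC)\cong\wedge^\bullet\gl_n(A)$, equivariant for $\GL_n(\kk)$ and compatible with increasing $n$.
\end{lemma}

\begin{proof}
For $M=T_q$, a family $f$ compatible with bijections amounts to one tensor $f_E\in V^{(E)}$ for each matching $E$. Condition \eqref{Gamma} reads $f_{E\cup e}=\tr_ef_E$. Therefore $f\mapsto f_\emptyset$ is an isomorphism $\Gamma_n(T_q)\cong(V\otimes V^*)^{\otimes q}$.

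Consider the morphism $T_q\to T_{q-1}$ that contracts the arrow $u\to v$ and kills the diagrams without this arrow. It sends $f_\emptyset$ to $f_{\{(v,u)\}}=\tr_{vu}f_\emptyset$, that is, it multiplies the $u$-th matrix by the $v$-th. Tensoring with $A^{\otimes q}\otimes\sgn$ and taking coinvariants gives \eqref{CE}.
\end{proof}

We shall use the product of modules
\[
(M\odot N)(I,J)=\bigoplus_{I=I'\sqcup I'',\ J=J'\sqcup J''}M(I',J')\otimes N(I'',J''),
\]
on which $c_{ij}$ acts as $c_{ij}\otimes1+1\otimes c_{ij}$. It is symmetric monoidal and exact in each variable.

Let $G(r,a,b)$ be the complete bipartite graph with $|X|=r+a$ and $|Y|=r+b$ from which $r$ disjoint edges have been deleted. The two ends of a deleted edge are called \emph{partners}, and the other $a+b$ vertices are called \emph{single}. Put $M(r,a,b)=M_{G(r,a,b)}$. From the definitions,
\[
M(r,a,b)\odot M(r',a',b')\cong M(r+r',a+a',b+b').
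\]
We abbreviate $\one=M(0,0,0)$, $\mgl=M(1,0,0)$ and $\msl=M(0,1,1)$. The module $\mgl$ has one copy of $\kk$ at $(\emptyset,\emptyset)$ and one at $([1],[1])$, joined by the identity map. The second copy is the submodule $\msl$, and we have an exact sequence
\begin{equation}\label{trace}
0\to\msl\to\mgl\to\one\to0.
\end{equation}

Cutting a cycle preserves the number of connected components of a diagram, and cutting a path raises it. The differential preserves this number. So the diagrams with at least $j$ components form a subcomplex of $\bC$. The resulting filtration is finite in each degree, and
\begin{equation}\label{gr}
\gr\bC=\bigoplus_{j\geq0}(\bP^{\odot j})_{\Sn_j}.
\end{equation}
Here $\bP$ is the complex of connected diagrams. For $p\geq1$,
\[
\bP_p([1],[1])=A^{\otimes p},\qquad \bP_p(\emptyset,\emptyset)=(A^{\otimes p}\otimes\sgn)_{\mathbb{Z}/p},
\]
and the cutting map is the norm map of $\mathbb{Z}/p$. Since $\partial$ preserves the number of components, $\gr\bZ_q$ and $\gr\bB_q$ are the cycles and the boundaries of $\gr\bC$.

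\begin{lemma}\label{elementary}
The complex $\bP$ is a direct sum of shifts of the complexes
\[
[\mgl\xrightarrow{=}\mgl],\qquad[\msl\hookrightarrow\mgl],\qquad[\msl\xrightarrow{=}\msl],\qquad\mgl,\qquad\msl.
\]
Every copy of $\mgl$ lies in degree at least $1$, and every copy of $\msl$ in degree at least $2$.
\end{lemma}

\begin{proof}
The norm map is injective in characteristic zero. So $\bP$ amounts to a complex of vector spaces $C=\bP([1],[1])$ with a subcomplex $D=\bP(\emptyset,\emptyset)$. Let $B\subset Z\subset C_p$ be the boundaries and the cycles. Put $W_1=\partial D_{p+1}$ and choose complements
\begin{align*}
D_p\cap B&=W_1\oplus W_2,& B&=(D_p\cap B)\oplus W_3,\\
D_p\cap Z&=(D_p\cap B)\oplus W_4,& Z&=(B+(D_p\cap Z))\oplus W_5.
\end{align*}
Lift $W_1$ to $D_{p+1}$, and lift $W_2$ and $W_3$ to $C_{p+1}$. Doing this for all $p$ decomposes the pair $D\subset C$. The spaces $W_1,\dots,W_5$ give the five types in the order listed. The last assertion holds because $C_0=0$ and $D_1=C_1$.
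\end{proof}

\section{Representation theory of $\GL_n(\kk)$}\label{sec:rep}

We use two classical facts. Let $W$ be a vector space of dimension $m\geq1$.

\begin{itemize}
\item[(R1)] Every multilinear function of $s+m$ vectors $v_x\in W$ and $s$ covectors $\xi_y\in W^*$ that transforms by the determinant is a linear combination of products of one determinant $\det(v_{x_1},\dots,v_{x_m})$ and $s$ pairings $\xi_y(v_x)$. This is the first fundamental theorem for $\mathrm{SL}(W)$ \cite{Weyl}.
\item[(R2)] Let $Q$ be the tautological quotient bundle of rank $m$ on $\PP^m$. Let $U$ be the irreducible representation of $\GL_m$ with highest weight $\lambda_1\geq\dots\geq\lambda_m$, and $U(Q)$ the associated bundle. If $\lambda_1\geq2$, then $H^0(\PP^m,U(Q)^*\otimes\OO(1))=0$. This is a case of the Borel--Weil theorem \cite[Chapter 4]{Weyman}.
\end{itemize}

\begin{lemma}\label{count}
Let $d_s=\dim\Hom_{\GL(W)}(\det W\otimes W^{\otimes s},W^{\otimes(s+m)})$. If $s\leq m+1$, then
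\[
d_s=\sum_{\sigma}(-1)^{s-|\sigma|},
\]
where $\sigma$ runs over all matchings in $[s+m]\times[s]$.
\end{lemma}

\begin{proof}
We use the notation of \cite{Macdonald} for symmetric functions. By Schur--Weyl duality, $d_s=\sum_\lambda f^\lambda\langle s_{\lambda+(1^m)},p_1^{s+m}\rangle$, summed over the partitions $\lambda$ of $s$ with at most $m$ rows.

Expanding the dual Jacobi--Trudi determinant of the sequence $(m,\lambda_1',\lambda_2',\dots)$ along its first row gives $\sum_j(-1)^je_{m+j}s_{\lambda/(j)}$. This determinant equals $s_{\lambda+(1^m)}$ if $\lambda_1'\leq m$. It has two equal rows if $\lambda_1'=m+1$. As $s\leq m+1$, we may therefore sum the expansion over all partitions of $s$. Since $\sum_\lambda f^\lambda s_{\lambda/(j)}=\binom sjp_1^{s-j}$, we obtain
\[
d_s=\sum_j(-1)^j\binom sj\langle e_{m+j}p_1^{s-j},p_1^{s+m}\rangle=\sum_j(-1)^j\binom sj\frac{(s+m)!}{(m+j)!}.
\]
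Up to its sign, the $j$-th term is the number of matchings with $s-j$ pairs.
\end{proof}

Next we extend $\Gamma_n$ to a cohomological functor. For a module $M$, put
\begin{equation}\label{K}
K_n^p(M)=\bigoplus_{a,b\geq0}\Big(M([a]\sqcup[p],[b]\sqcup[p])\otimes V^{[a],[b]}\otimes\sgn_p\Big)^{\Sn_a\times\Sn_b\times\Sn_p},
\end{equation}
where $\Sn_p$ permutes the two copies of $[p]$ simultaneously. An element is a family $f(I,J;F)\in M(I\sqcup F,J\sqcup F)\otimes V^{I,J}$, compatible with bijections and alternating in the ordered $p$-element set $F$. For $F=(e_0,\dots,e_p)$ define
\[
(df)(I,J;F)=\sum_{l=0}^p(-1)^l\Big(\tr_{e_le_l}f(I\sqcup e_l,J\sqcup e_l;F\setminus e_l)-c_{e_le_l}f(I,J;F\setminus e_l)\Big).
\]
The operations attached to different $e_l$ commute, so $d^2=0$. Put $R_n^i(M)=H^i(K_n(M))$. Then $R_n^0=\Gamma_n$. The functor $K_n$ is exact and preserves direct sums, so a short exact sequence of modules gives a long exact sequence of the $R_n^i$.

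Let $t_n(M)$ be the least integer $t\geq0$ such that $R_n^i(M)=0$ for all $i>t$. For an exact sequence $0\to M'\to M\to M''\to0$ we have
\begin{equation}\label{ineq}
t_n(M)\leq\max(t_n(M'),t_n(M'')),\qquad t_n(M'')\leq\max(t_n(M),t_n(M')-1).
\end{equation}

For the module of a graph $G$ there is a smaller complex. Let $L_n^p(G)$ be the space of families $f_F\in V^{(F)}$, indexed by the ordered matchings $F\subset G$ with $p$ edges and alternating in $F$. Its differential is
\[
(df)_F=\sum_l(-1)^l\tr_{e_l}f_{F\setminus e_l}\qquad(F=(e_0,\dots,e_p)).
\]

\begin{lemma}\label{small}
$R_n^i(M_G)\cong H^i(L_n(G))$ as representations of $\GL_n(\kk)$.
\end{lemma}

\begin{proof}
The group in \eqref{K} permutes the basis of $M_G$ freely. An orbit is determined by the matching $E$ and by the matching $F$ formed by the pairs $(\varphi(e),\psi(e))$, $e\in[p]$. So a cochain is a family $f_{E,F}\in V^{(E\cup F)}$, alternating in $F$, where $E\sqcup F$ is a matching and $E\cap G=\emptyset$. The differential becomes
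\[
(df)_{E,F}=\sum_l(-1)^l\big(\tr_{e_l}f_{E,\,F\setminus e_l}-f_{E\cup e_l,\,F\setminus e_l}\big),
\]
where the last term is omitted if $e_l\in G$.

Retaining the components with $E=\emptyset$ and $F\subset G$ defines a surjective chain map to $L_n(G)$. Its kernel consists of the components with $E\cup F\not\subset G$. Filter the kernel by $|E\cup F|$. The associated graded complex splits according to the matching $E\cup F$. Each summand is, up to a shift, $V^{(E\cup F)}$ tensored with the augmented cochain complex of the simplex on the nonempty set $(E\cup F)\setminus G$. Hence the kernel is exact.
\end{proof}

From now on we write $R_n^i(G)$ for $R_n^i(M_G)$, and $t_n(r,a,b)$ for $t_n(M(r,a,b))$. Exchanging $V$ and $V^*$ shows that $t_n(r,a,b)=t_n(r,b,a)$.

\section{Lowering the rank}\label{sec:rank}

Let $n\geq1$, let $\PP$ be the projective space of lines in $V$, and let $Q=(V\otimes\OO)/\OO(-1)$. We realize the tensor factor at a single vertex as $H^0(\PP,\OO(1))=V^*$, in the manner of the geometric technique of \cite{Weyman}.

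For a finite set $S$, let
\[
\eta_S\colon\bigoplus_{y\in S}V^{\otimes(S\setminus y)}\to V^*\otimes V^{\otimes S}
\]
be the map that, on the $y$-th summand, inserts the identity element of $V^*\otimes V$ in the first factor and the factor $y$.

\begin{lemma}\label{projective}
The bundle $Q^{\otimes S}(1)$ has no higher cohomology, and its space of sections is $\Coker\eta_S$. If $|S|\leq n$, then $\eta_S$ is injective.
\end{lemma}

\begin{proof}
Take the tensor power of $[\OO(-1)\to V\otimes\OO]$ and twist it by $\OO(1)$. This is a resolution of $Q^{\otimes S}(1)$ whose $j$-th term, for $0\leq j\leq|S|$, is a sum of copies of $\OO(1-j)$.

In the hypercohomology spectral sequence, the terms $j=1$ and $j=0$ give the map $\eta_S$, in total degrees $-1$ and $0$. The terms $2\leq j\leq n$ have no cohomology. The terms $j\geq n+1$ contribute only in total degree $n-1-j\leq-2$, and they are absent when $|S|\leq n$. All assertions follow, since a sheaf has no cohomology in negative degrees.
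\end{proof}

\begin{lemma}\label{lowering}
Let $G=G(r,a,b)$ with $a\geq1$, and let $h\in X$ be a single vertex. For $Z\subset X\setminus h$, let $G_Z$ be the graph obtained by deleting $h$ and the vertices of $Z$. Suppose that $i>r+b-n$ and $R_n^i(G)\neq0$. Then there are $Z$ and $j\geq0$ such that the representation $U=R_{n-1}^{i+j}(G_Z)$ satisfies
\[
H^j\big(\PP,\,U(Q)^*\otimes\OO(|Z|+1)\big)\neq0.
\]
\end{lemma}

\begin{proof}
The vertex $h$ is adjacent to every $y\in Y$. Sort the matchings in $G$ according to whether, and by which edge, they cover $h$. This exhibits the dual chain complex $L_n(G)^*$ as the cone of a chain map
\begin{equation}\label{cone}
\eta\colon\bigoplus_{y\in Y}L_n(G-h-y)^*\longrightarrow V^*\otimes L_n(G-h)^*.
\end{equation}
Put $X'=X\setminus h$. In degree $p$, the map $\eta$ is a direct sum over the matchings $F$ in $G-h$ with $p$ edges. The summand for $F$ is $\eta_{Y\setminus F}$ tensored with the identity of $(V^*)^{\otimes(X'\setminus F)}$.

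For $p=i-1$ we have $|Y\setminus F|=r+b-i+1\leq n$. So $\Ker\eta$ vanishes in degree $i-1$ by Lemma \ref{projective}. The exact sequence
\[
H_{i-1}(\Ker\eta)\to H_i(L_n(G)^*)\to H_i(\Coker\eta)
\]
now shows that $H_i(\Coker\eta)\neq0$.

Let $\mathcal{L}$ be the quotient of the complex $L_n(G-h)^*\otimes\OO$ obtained by replacing $V$ with $Q$ at every vertex of $Y$:
\[
\mathcal{L}_p=\bigoplus_{|F|=p}(V^*)^{\otimes(X'\setminus F)}\otimes Q^{\otimes(Y\setminus F)}.
\]
By Lemma \ref{projective}, the terms of $\mathcal{L}(1)$ have no higher cohomology, and its complex of sections is $\Coker\eta$. Therefore $\mathbb{H}^{-i}(\PP,\mathcal{L}(1))\neq0$.

Now use the sequence $0\to Q^*\to V^*\otimes\OO\to\OO(1)\to0$. Let $\mathcal{F}_z\subset\mathcal{L}$ be spanned by the tensors in which all but at most $z$ of the $V^*$-factors lie in $Q^*$. The differential inserts the image of the identity in $V^*\otimes Q$, which is the identity element of $Q^*\otimes Q$. So each $\mathcal{F}_z$ is a subcomplex, and
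\[
\mathcal{F}_z/\mathcal{F}_{z-1}\cong\bigoplus_{Z\subset X',\ |Z|=z}L_{n-1}(G_Z)(Q)^*\otimes\OO(z).
\]
One of these summands, twisted by $\OO(1)$, must have nonzero $\mathbb{H}^{-i}$. Forming associated bundles is exact, so its $p$-th homology sheaf is $R_{n-1}^p(G_Z)(Q)^*\otimes\OO(|Z|+1)$. By the hypercohomology spectral sequence, this sheaf has nonzero $H^j$ for some $p$ and $j$ with $p-j=i$.
\end{proof}

In one case the induction will produce a nonzero representation $U$. The next lemma, combined with (R2), shows that it contributes nothing.

\begin{lemma}\label{critical}
Let $m\geq1$ and $G=G(m+1,0,0)$. Suppose that $R_m^i(G)=0$ for $i\geq2$. Then the highest weight $\lambda$ of every irreducible constituent of $R_m^1(G)$ satisfies $\lambda_1\geq2$.
\end{lemma}

\begin{proof}
Put $W=\kk^m$. Scalars act trivially on $L_m(G)$, so a constituent with $\lambda_1\leq1$ occurs in $\det W\otimes(W^*)^{\otimes m}$. It is therefore enough to show that the exact functor
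\[
\Phi(U)=\Hom_{\GL(W)}(\det W,\,W^{\otimes m}\otimes U)
\]
kills $R_m^1(G)$. We show that $\Phi L_m(G)$ has Euler characteristic zero and no cohomology in degree $0$. Put $X^+=X\sqcup[m]$.

The Euler characteristic is $\chi=\sum_F(-1)^{|F|}d_{m+1-|F|}$, summed over the matchings $F\subset G$. By Lemma \ref{count}, $d_{m+1-|F|}$ is a signed count of the matchings $\sigma$ between $X^+\setminus F$ and $Y\setminus F$. Collecting terms according to the matching $\tau=F\cup\sigma$ in $X^+\times Y$, we get
\[
\chi=\sum_\tau(-1)^{m+1-|\tau|}\sum_{F\subset\tau\cap G}(-1)^{|F|}=\sum_{\tau\cap G=\emptyset}(-1)^{m+1-|\tau|}.
\]
Fix the part of $\tau$ that lies in $[m]\times Y$. It leaves a nonempty subset of $Y$ uncovered, because $|Y|=m+1$. Each vertex of that subset can independently be matched to its partner or be left uncovered. These choices cancel, so $\chi=0$.

The dual of $\Phi L_m^0(G)$ is the space of multilinear functions of vectors $v_x$ ($x\in X^+$) and covectors $\xi_y$ ($y\in Y$) that transform by the determinant. The dual of $\Phi R_m^0(G)$ is a quotient of it, in which every product with a factor $\xi_y(v_x)$, $(x,y)\in G$, is zero.

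Let $\omega$ be a product as in (R1) with no such factor. Each $v_x$ with $x\in X$ then either is paired with the covector of its partner or lies in the determinant. Let $X_0\subset X$ be the set of indices of the second kind. Antisymmetrize $\omega$ in the $m+1$ vectors $v_x$, $x\in X$. The result is zero, since $\dim W=m$. A permutation that moves a point of $X\setminus X_0$ creates a factor $\xi_y(v_x)$ with $(x,y)\in G$. Each of the other permutations contributes $\omega$. Hence $|X_0|!\,\omega=0$ in the quotient. By (R1), $\Phi R_m^0(G)=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By Lemma \ref{chains}, we have to compare $H_q(\Gamma_n\bC)$ with $\Gamma_n(\bH_q)$. The difference is controlled by $R_n^1$ of the cycles and boundaries of $\bC$. These modules are built from the modules $M(r,a,b)$ by \eqref{gr} and Lemma \ref{elementary}. So we begin with the following estimate.

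\begin{proposition}\label{vanishing}
Put $\kappa(r,a,b)=r+(a+b-1)_+$. For all $n,r,a,b\geq0$,
\[
t_n(r,a,b)\leq(\kappa(r,a,b)-n)_+ .
\]
\end{proposition}

\begin{remark}
For $a=b=0$ the proposition gives vanishing in all positive degrees when $n\geq r$. The complex $L_n(G(r,0,0))$ is dual to the multilinear part of the Koszul complex of the equations $\xi_j(v_i)=0$, $i\neq j$. The condition $n\geq r$ is analogous to the criterion of Lov\'asz, Saks and Schrijver \cite{LSS} for orthogonality relations to have a solution in general position. We do not use their theorem.
\end{remark}

We argue by induction on $n$. If $n=0$, only the matchings that cover all vertices contribute to $L_0(G(r,a,b))$. This forces $a=b$, and the complex lies in degree $r+a\leq\kappa(r,a,a)$.

Now let $n\geq1$ and assume the proposition for $n-1$. Using the symmetry in $a$ and $b$, it suffices to treat the following cases, in this order:
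\begin{itemize}
\item[(I)] $a\geq1$ and $a+b\geq2$;
\item[(II)] $a=b=0$;
\item[(III)] $(a,b)=(1,0)$, with \ (i) $r\leq n$, \ (ii) $r>n$.
\end{itemize}
Suppose that the set $Z$ in Lemma \ref{lowering} contains $z$ vertices with a partner and $z'$ single vertices. Then
\begin{equation}\label{GZ}
G_Z\cong G(r-z,\ a-1-z',\ b+z).
\end{equation}

\subsection{The case (I)}

Here $\kappa=\kappa(r,a,b)=r+a+b-1$. Let $i>(\kappa-n)_+$. Since $\kappa\geq r+b$, Lemma \ref{lowering} applies. For each graph \eqref{GZ},
\[
\kappa(r-z,a-1-z',b+z)=\max(r-z,\ r+a+b-2-z')\leq\kappa-1,
\]
because $a+b\geq2$. By the induction hypothesis, $R_{n-1}^{i+j}(G_Z)=0$ for all $Z$ and all $j\geq0$. Hence $R_n^i(G(r,a,b))=0$.

\subsection{The case (II)}

We use induction on $r$, starting from $t_n(\one)=0$. For $r\geq1$, multiplying \eqref{trace} by $M(r-1,0,0)$ gives
\[
0\to M(r-1,1,1)\to M(r,0,0)\to M(r-1,0,0)\to0.
\]
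Since $\kappa(r-1,1,1)=r$, the case (I) and \eqref{ineq} give $t_n(r,0,0)\leq(r-n)_+$.

\subsection{The case (III)(i)}

Here $\kappa(r,1,0)=r\leq n$. Suppose that $R_n^i(G(r,1,0))\neq0$ for some $i\geq1$, and take $Z$, $j$ and $U$ as in Lemma \ref{lowering}.

If $Z\neq\emptyset$, then $G_Z\cong G(r-z,0,z)$ with $z\geq1$. As $\kappa(r-z,0,z)=r-1\leq n-1$, the induction hypothesis gives $U=0$. So $Z=\emptyset$ and $G_Z=G(r,0,0)$. We have $t_{n-1}(r,0,0)\leq(r-n+1)_+\leq1$. Therefore $U\neq0$ forces $r=n$, $i=1$ and $j=0$, that is,
\[
H^0\big(\PP,\,U(Q)^*\otimes\OO(1)\big)\neq0\qquad\text{for }U=R_{n-1}^1(G(n,0,0)).
\]
If $n=1$, then $L_0(G(1,0,0))=0$, so this is impossible. If $n\geq2$, it contradicts (R2) and Lemma \ref{critical} with $m=n-1$, whose hypothesis holds because $t_{n-1}(n,0,0)\leq1$.

\subsection{The case (III)(ii)}

Let $G=G(r,1,0)$ with $r>n$, and let $h$ be its single vertex. Then $G-h=G(r,0,0)$, and $G-h-y\cong G(r-1,1,0)$ for every $y\in Y$. The long exact sequence of the cone of \eqref{cone} gives
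\[
t_n(r,1,0)\leq\max\big(t_n(r,0,0),\ t_n(r-1,1,0)+1\big).
\]
The first entry is at most $r-n$ by the case (II). So is the second, by induction on $r$ starting from the case (III)(i). This proves Proposition \ref{vanishing}.\qed

\subsection{Cycles and boundaries}

\begin{lemma}\label{acyclic}
If $q\leq n$, then $t_n(\bZ_q)=t_n(\bB_q)=t_n(\bH_q)=0$.
\end{lemma}

\begin{proof}
The assertion for $\bH_q$ follows from the other two by \eqref{ineq}. The condition $t_n=0$ is preserved by extensions, direct sums and direct summands. So we may replace $\bC$ by $\gr\bC$, which is a direct summand of $\bigoplus_j\bP^{\odot j}$ by \eqref{gr}. It then suffices to treat the cycles $Z_q$ and the boundaries $B_q$ of a finite $\odot$-product $\bX$ of the complexes in Lemma \ref{elementary}.

The complex $\bX$ is bounded. By the last assertion of that lemma, $\bX_p$ is a direct sum of modules
\[
\mgl^{\odot r}\odot\msl^{\odot s}=M(r,s,s)\qquad\text{with }r+2s\leq p.
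\]
In particular $t_n(\bX_q)=0$ by Proposition \ref{vanishing}.

If some factor is $[\mgl\xrightarrow{=}\mgl]$ or $[\msl\xrightarrow{=}\msl]$, then $\bX$ is contractible. In this case $Z_q=B_q$ is a direct summand of $\bX_q$, and we are done.

Otherwise every factor has homology only in its lowest degree. The same is then true of $\bX$, by the K\"unneth formula. Let $d$ be the lowest degree of $\bX$. For $p>d$, every summand $M(r,s,s)$ of $\bX_p$ has $s\geq1$, so that $\kappa(r,s,s)=r+2s-1\leq p-1$. Hence
\[
t_n(\bX_p)\leq(p-1-n)_+\qquad(p>d).
\]
For $p\geq d$ we have exact sequences $0\to B_{p+1}\to\bX_{p+1}\to B_p\to0$, and $B_p=0$ for large $p$. Descending induction with \eqref{ineq} gives $t_n(B_p)\leq(p-n)_+$. Thus $t_n(B_q)=0$. Finally, $Z_q$ is equal to $B_q$, to $\bX_q$ or to $0$, according as $q>d$, $q=d$ or $q<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{chains} and left exactness, $\Gamma_n(\bZ_q)$ is the space of $q$-cycles of $\gl_n(A)$. So there is an equivariant map
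\[
\theta_n\colon H_q(\gl_n(A))=\Gamma_n(\bZ_q)/\partial\,\Gamma_n(\bC_{q+1})\longrightarrow\Gamma_n(\bH_q),
\]
compatible with increasing $n$. Its kernel is $\Gamma_n(\bB_q)/\partial\,\Gamma_n(\bC_{q+1})$, which embeds in $R_n^1(\bZ_{q+1})$. Its cokernel embeds in $R_n^1(\bB_q)$. By Lemma \ref{acyclic}, $\theta_n$ is surjective for $n\geq q$ and bijective for $n>q$.

Passing to the limit gives $H_q(\gl_\infty(A))\cong\Gamma_\infty(\bH_q)$. By \eqref{invariants}, this identifies $\theta_n$ with the map in the theorem.
\end{proof}

\section{The rank $n=q$ and applications}\label{sec:cor}

Theorem \ref{main} has the following immediate consequence.

\begin{corollary}\label{injective}
The map $H_q(\gl_n(A))\to H_q(\gl_{n+1}(A))$ is injective for $n>q$.
\end{corollary}

One two-dimensional algebra shows that this bound is optimal in all degrees $q\geq2$.

\begin{proposition}\label{sharp}
Let $A=t\kk[t]/(t^3)$ and $n\geq2$. Then $H_n(\gl_n(A))\to H_n(\gl_{n+1}(A))$ is not injective.
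\end{proposition}

\begin{proof}
Put $\omega=e_{12}t\wedge e_{13}t\wedge\dots\wedge e_{1n}t$ and $z=e_{1n}t^2\wedge\omega$. The factors of $z$ commute, so $z$ is an $n$-cycle. It has degree $n+1$ in $t$, and $e_{11}$ acts on it with eigenvalue $n$.

An $(n+1)$-chain of degree $n+1$ in $t$ lies in $\wedge^{n+1}(\gl_n(\kk)\,t)$. The eigenvalues of $e_{11}$ on that space are at most $n-1$. So $z$ is not a boundary in $\gl_n(A)$. In $\gl_{n+1}(A)$, however,
\[
z=\partial(e_{1,n+1}t\wedge e_{n+1,n}t\wedge\omega).\qedhere
\]
\end{proof}

The surjectivity range in Theorem \ref{main} cannot be lowered either. For commutative unital $A$, the cokernel of $H_q(\gl_{q-1}(A))\to H_q(\gl_\infty(A))$ is $\Omega_A^{q-1}/d\Omega_A^{q-2}$ \cite[\S6]{LQ}.

We now make the homology explicit. Let $HB=\bigoplus_{p\geq1}HB_p(A)$ be the homology of the bar complex, with $A^{\otimes p}$ in degree $p$. Let $HC[1]$ be the cyclic homology, with $HC_{p-1}(A)$ in degree $p$. For partitions $\alpha,\beta$ of $s$, with Specht modules $[\alpha],[\beta]$, put
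\begin{equation}\label{multiplicity}
N_\bullet(\alpha,\beta)=\Sym(HC[1])\otimes\big(HB^{\otimes s}\otimes[\alpha]\otimes[\beta]\big)_{\Sn_s}.
\end{equation}
Both $\Sym$ and the action on $HB^{\otimes s}$ follow the Koszul sign rule. These are the stable multiplicity spaces of \cite{FT,Hanlon}. Let
\[
s_{[\alpha;\beta]}=\sum_\zeta(-1)^{|\zeta|}s_{\alpha/\zeta}(V)\,s_{\beta/\zeta'}(V^*)
\]
be the universal character of Koike \cite{Koike}. It is an irreducible character of $\GL_n$ if $\ell(\alpha)+\ell(\beta)\leq n$. Otherwise it is zero or an irreducible character up to sign.

\begin{corollary}\label{character}
Let $A=\bigoplus_{w\geq0}A_w$ be graded by weight, with each $A_w$ finite-dimensional. For $n>q$, the character of the weight $w$ part of $H_q(\gl_n(A))$ is
\[
\sum_{s=0}^q\ \sum_{\alpha,\beta\vdash s}\dim N_q(\alpha,\beta)_w\cdot s_{[\alpha;\beta]}.
\]
In particular, $\dim H_q(\gl_n(A))_w$ is given by one polynomial in $n$ for all $n>q$.
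\end{corollary}

\begin{proof}
If we forget the cutting maps, $\bC$ is equal to $\gr\bC$. By \eqref{gr} and the K\"unneth formula, $\bH_q(I,J)=0$ for $|I|\neq|J|$, and the multiplicity space of $[\alpha]\otimes[\beta]$ in $\bH_q([s],[s])$ is $N_q(\alpha,\beta)$. By Schur--Weyl duality, \eqref{K} becomes
\[
K_n^p(\bH_q)\cong\bigoplus_{\alpha,\beta}\ \bigoplus_{\zeta\vdash p}N_q(\alpha,\beta)\otimes S_{\alpha/\zeta}V\otimes S_{\beta/\zeta'}V^*.
\]
By Lemma \ref{acyclic} and the bijectivity of $\theta_n$, the only cohomology of this complex is $H_q(\gl_n(A))$, in degree $0$. Take the Euler characteristic in weight $w$.
\end{proof}

The signs in this formula do occur in our range. For $q=3$ and $n=4$, for example, $s_{[1^3;1^3]}=-s_{[1^2;1^2]}$.

\begin{corollary}
If $HB_p(A)=0$ for $1\leq p\leq q$, in particular if $A$ is $H$-unital, then $H_q(\gl_n(A))\cong\Sym(HC[1])_q$ for $n>q$.
\end{corollary}

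\begin{proof}
By the description of $\bH_q$ in the previous proof, this module is concentrated at $(\emptyset,\emptyset)$. Hence $\Gamma_n(\bH_q)=\bH_q(\emptyset,\emptyset)=\Sym(HC[1])_q$.
\end{proof}

\begin{corollary}
Let $\mathfrak{m}=(t_1,\dots,t_d)\subset\kk[t_1,\dots,t_d]$, and let $\Omega^p$ be the space of polynomial $p$-forms. For $q<n$, the character of $H_q(\mathfrak{sl}_n\otimes\mathfrak{m})_w$ is given by the formula of Corollary \ref{character}, with $HB$ and $HC[1]$ in \eqref{multiplicity} replaced by
\[
\bigoplus_{p\geq1}\wedge^p\langle t_1,\dots,t_d\rangle\qquad\text{and}\qquad\bigoplus_{p\geq2}\Omega^{p-1}/d\Omega^{p-2}
\]
respectively. In both sums the $p$-th summand has degree $p$.
\end{corollary}

\begin{proof}
We have $HB_p(\mathfrak{m})=\mathrm{Tor}_p^{\kk[t_1,\dots,t_d]}(\kk,\kk)=\wedge^p\langle t_1,\dots,t_d\rangle$. Moreover $HC_0(\mathfrak{m})=\mathfrak{m}$, and $HC_p(\mathfrak{m})=\Omega^p/d\Omega^{p-1}$ for $p\geq1$ \cite[\S3.2]{Loday}. The Lie algebra $\gl_n(\mathfrak{m})$ is the product of $\mathfrak{sl}_n\otimes\mathfrak{m}$ and the abelian Lie algebra $\mathfrak{m}$. Regard Corollary \ref{character} as an identity of power series in the homological degree, truncated below degree $n$. Both sides contain the series of $\wedge^\bullet\mathfrak{m}=\Sym(HC_0[1])$ as a factor. This series has constant term $1$, so it can be cancelled.
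\end{proof}

\begin{corollary}
Let $I$ be a nilpotent two-sided ideal of a unital $\mathbb{Q}$-algebra $R$, and let $\GL_n(R,I)$ be the kernel of $\GL_n(R)\to\GL_n(R/I)$. Then
\[
H_q(\GL_n(R,I);\mathbb{Q})\to H_q(\GL_{n+1}(R,I);\mathbb{Q})
\]
is injective for $n>q$. For $R=\mathbb{Q}[t]/(t^3)$ and $I=(t)$, it is not injective when $n=q\geq2$.
\end{corollary}

\begin{proof}
The group $\GL_n(R,I)=\exp\gl_n(I)$ is nilpotent and uniquely divisible, with Malcev Lie algebra $\gl_n(I)$. The rational homology of such a group is naturally isomorphic to the homology of its Lie algebra over $\mathbb{Q}$ (see \cite{Pickel} and \cite[\S5]{SW}). Apply Corollary \ref{injective} and Proposition \ref{sharp} with $\kk=\mathbb{Q}$.
\end{proof}

\end{document}
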